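\documentclass[twoside,leqno,11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\numberwithin{equation}{section}
\newcommand{\mr}{\mathbb R}
\newcommand{\mz}{\mathbb Z}
\newcommand{\mq}{\mathbb Q}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\E}{\mathbb E}
\newcommand{\lap}{\lessapprox}
\newcommand{\sumd}{\sideset{}{^\sharp}\sum}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\begin{document}

\title[Low-lying zeros of Hecke $L$-functions of fixed order]{The $n$-level density of low-lying zeros of Hecke $L$-functions of any fixed order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming the generalized Riemann hypothesis, we compute all $n$-level densities of the family of Hecke $L$-functions attached to the $r$-th power residue symbols, for every $r\ge 3$. They agree with the unitary prediction when the Fourier transform of the test function is supported in $\sum|u_i|+\frac{r-1}{r+1}|\sum u_i|<2$. Hence the zeros of bounded height have the GUE correlations in the full range of Montgomery and Rudnick--Sarnak, and at least two thirds of them are simple. This is twice the range in which the large sieve for these characters is orthogonal.
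\end{abstract}

\maketitle

\section{Introduction}

N. Katz and P. Sarnak \cite{KS} conjectured that the zeros close to the central point in a family of $L$-functions behave statistically like the eigenvalues close to $1$ of large random matrices from a classical compact group. The conjecture is formulated through the $n$-level densities. Let $\chi$ be a Hecke character whose conductor has norm of size $X$. Assume the generalized Riemann hypothesis (GRH), and list the non-trivial zeros of $L(s,\chi)$ with multiplicity as $\frac12+i\gamma_{\chi,j}$. For a real number $t$ and a Schwartz function $\phi$ on $\mr^n$, we put
\begin{equation}\label{Sdef}
\tilde\gamma_{\chi,j}=\frac{\gamma_{\chi,j}-t}{2\pi}\log X,\qquad
S(\chi,\phi)=\sumd_{j_1,\dots,j_n}\phi(\tilde\gamma_{\chi,j_1},\dots,\tilde\gamma_{\chi,j_n}),
\end{equation}
where $\sharp$ means that the variables of summation are pairwise distinct. The $n$-level density is the average of $S(\chi,\phi)$ over the family, and the low-lying zeros correspond to $t=0$.

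For quadratic Dirichlet characters, A. E. \"Ozl\"uk and C. Snyder \cite{OS} treated $n=1$ under GRH, with $\hat\phi$ supported in $(-2,2)$. M. O. Rubinstein \cite{Ru} treated every $n$ with support in $\sum|u_i|<1$. Under GRH, P. Gao \cite{Gao} reached $\sum|u_i|<2$, and his answer was identified with the symplectic one by A. Entin, E. Roditty-Gershon and Z. Rudnick \cite{ERR}. The same range, on the hyperplane $\sum u_i=0$, appears in the work of H. L. Montgomery \cite{Mo} and of Rudnick and Sarnak \cite{RS} on the correlations of the high zeros of one $L$-function.

For characters of a fixed order $r\ge3$, one expects the unitary density
\[
W_U^{(n)}(x)=\det\left(\frac{\sin\pi(x_i-x_j)}{\pi(x_i-x_j)}\right)_{1\le i,j\le n}.
\]
The results in the literature concern $n=1$. Under GRH, the cubic family over $\mq(\sqrt{-3})$ was treated by A. M. G\"ulo\u{g}lu \cite{Gu} with support in $(-31/30,31/30)$, and by C. David and G\"ulo\u{g}lu \cite{DG} with support in $(-13/11,13/11)$. Gao and L. Zhao \cite{GZ} obtained $(-20/19,20/19)$ for the quartic family over $\mq(i)$. See \cite{GZ6} for sextic characters, \cite{DFL} for function fields, and \cite{DDDS,CDD,DIPP} for unconditional non-vanishing theorems proved with mollifiers. Since $W^{(1)}_U=1$, the one level density says nothing about the repulsion between zeros. For $n\ge2$ we know of no result beyond the range $\sum|u_i|<1$, where termwise estimates suffice.

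There is an obstruction at this point. The pair correlation at frequency $u$ involves the mean square over the family of a sum over primes of length $P=X^{|u|}$. A. de Faveri \cite{dF} proved that the large sieve constant for characters of order $r$ is
\[
\ll (XP)^{\varepsilon}\left(X+P+X^{1-1/r}P^{2/r}+X^{2/r}P^{1-1/r}\right),
\]
and the third term exceeds $X$ as soon as $P>X^{1/2}$. This term is caused by the bias of Gauss sums. It cannot be removed for $r=3,4$, by the work of A. Dunn and M. Radziwi{\l}{\l} \cite{DR} and of de Faveri, Dunn and J. Hoffstein \cite{dFDH}, and the same is expected for all $r$. We show that sums over primes nevertheless remain orthogonal up to $P=X^{1-\varepsilon}$.

Fix $r\ge3$ and a number field $K$ containing the $r$-th roots of unity. In Section \ref{sec:char} we fix a finite set of places $S$ and a multiplicatively closed system $\cI$ of generators for the ideals prime to $S$. Each $c\in\cI$ has a class $[c]$ in a finite group $R$, and a Hecke character $\chi_c=\leg{c}{\cdot}_r$. Fix $\kappa\in R$ and a Hecke character $\psi$ of finite order, unramified outside $S$ and possibly trivial. Set
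\[
C(X)=\{c\in\cI:\ c\ \text{square-free},\ [c]=\kappa,\ X\le N(c)\le 2X\}.
\]
For $K=\mq(i)$ and $r=4$, one can take for $\cI$ the primary elements of $\mz[i]$. The quartic family of \cite{GZ} is then a finite union of families $\{\psi\chi_c: c\in C(X)\}$.

\begin{theorem}\label{mainthm}
Assume GRH. Let $n\ge1$ and let $\phi$ be a Schwartz function on $\mr^n$ such that $\hat\phi$ has compact support in
\[
\Omega_n=\left\{u\in\mr^n:\ \sum_{i=1}^n|u_i|+\frac{r-1}{r+1}\Big|\sum_{i=1}^nu_i\Big|<2\right\}.
\]
Then, uniformly for $t$ in any bounded set,
\begin{equation}\label{maineq}
\lim_{X\to\infty}\frac1{\#C(X)}\sum_{c\in C(X)}S(\psi\chi_c,\phi)=\int\limits_{\mr^n}\phi(x)W_U^{(n)}(x)\,\dif x.
\end{equation}
\end{theorem}

On the hyperplane $\sum u_i=0$, the region $\Omega_n$ is that of Rudnick and Sarnak, whatever the value of $r$. We thus obtain their correlations at bounded height. Write $\gamma_{c,j}$ for $\gamma_{\psi\chi_c,j}$.

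\begin{corollary}\label{corcorr}
Assume GRH. Fix $T>0$ and a Schwartz function $F$ on $\mr^{n-1}$ such that $\hat F$ has compact support in $\sum|u_i|+|\sum u_i|<2$. As $X\to\infty$, the average over $c\in C(X)$ of
\begin{equation}\label{correq}
\frac{\pi}{T\log X}\sumd_{\substack{j_1,\dots,j_n\\ |\gamma_{c,j_n}|\le T}}
F\left(\frac{\gamma_{c,j_1}-\gamma_{c,j_n}}{2\pi}\log X,\dots,\frac{\gamma_{c,j_{n-1}}-\gamma_{c,j_n}}{2\pi}\log X\right)
\end{equation}
tends to $\int_{\mr^{n-1}}F(x)W_U^{(n)}(x,0)\,\dif x$.
\end{corollary}

\begin{proof}
Take $\phi(x)=F(x_1-x_n,\dots,x_{n-1}-x_n)\omega(x_n)$, where $\omega$ is a Schwartz function of integral $1$. Then $\hat\phi(u)=\hat F(u_1,\dots,u_{n-1})\hat\omega(\sum u_i)$, so Theorem \ref{mainthm} applies if $\hat\omega$ is supported close enough to $0$. The right-hand side of \eqref{maineq} is the asserted limit.

The mean of $S(\psi\chi_c,\phi)$ over $t\in[-T,T]$ is \eqref{correq} with the condition $|\gamma_{c,j_n}|\le T$ replaced by a smooth weight. This weight differs from the sharp one by $O_A\big(\sum_\pm(1+|\gamma_{c,j_n}\pm T|\log X)^{-A}\big)$. By Lemma \ref{lemmoment} below with $t=\pm T$, the difference contributes $O(1/\log X)$ on average.
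\end{proof}

\begin{corollary}\label{corsimple}
Assume GRH, fix $T>0$ and let $X\to\infty$. Among the zeros with $|\gamma|\le T$ of all the $L(s,\psi\chi_c)$ with $c\in C(X)$, a proportion of at least $2/3-o(1)$ are simple. Moreover,
\[
\#\{c\in C(X): L(1/2,\psi\chi_c)\ne0\}\ge\left(\frac1{r+1}-o(1)\right)\#C(X).
\]
\end{corollary}

\begin{proof}
We argue as in \cite{Mo}. Let $F=|f|^2$, where $\hat f$ is smooth, has integral $1$, has compact support in $(-1/2,1/2)$, and is close in $L^2$ to the indicator function of this interval. Then $F(0)=1$, and $F$ is close in $L^1$ to $F_0(x)=(\sin\pi x/\pi x)^2$.

By the case $n=1$ of Corollary \ref{corcorr}, the average number of zeros with $|\gamma|\le T$ is asymptotic to $T\pi^{-1}\log X$. By the case $n=2$, the proportion of them that are not simple is at most $\int F(1-F_0)+o(1)$. The first assertion follows, as $\int F_0(1-F_0)=1/3$.

Next apply \eqref{maineq} with $n=1$, $t=0$ and $\phi(x)=F((r+1)x/r)$. This shows that the average order of vanishing at $1/2$ is at most $r/(r+1)+o(1)$, which gives the second assertion.
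\end{proof}

For the quartic family, the case $n=1$ replaces the $20/19$ and the $5\%$ of \cite{GZ} by $5/4$ and $20\%$. Away from the hyperplane $\sum u_i=0$, we do not reach the whole region $\sum|u_i|<2$ that is known for quadratic characters.

Theorem \ref{mainthm} is deduced from the following estimate. Here $\chi^{-1}$ stands for $\overline\chi$.

\begin{theorem}\label{charsumthm}
Assume GRH. Fix $n\ge1$, $0<\delta\le1$, signs $\epsilon_1,\dots,\epsilon_n\in\{\pm1\}$, Hecke characters $\psi_1,\dots,\psi_n$ of finite order unramified outside $S$, and a smooth function $\Phi$ supported in $[1,2]$. Let $w_1,\dots,w_n$ be smooth functions supported in $[1/2,2]$ with $w_i,w_i'\ll1$. Let $P_1,\dots,P_n\ge1$, and let $M_\pm$ be the product of the $P_i$ with $\epsilon_i=\pm1$. If
\begin{equation}\label{range}
\max\left(M_+^rM_-,\,M_+M_-^r\right)\le X^{r+1-\delta},
\end{equation}
then for some $\delta'>0$ depending only on $n$, $r$ and $\delta$,
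\begin{equation}\label{charsum}
\frac1X\sum_{c\in C(X)}\Phi\left(\frac{N(c)}X\right)\sumd_{p_1,\dots,p_n}\ \prod_{i=1}^n\frac{\psi_i(p_i)\chi_c^{\epsilon_i}(p_i)\log N(p_i)}{\sqrt{P_i}}\,w_i\left(\frac{N(p_i)}{P_i}\right)\ll X^{-\delta'}.
\end{equation}
\end{theorem}

GRH alone bounds the left-hand side of \eqref{charsum} by a power of $\log X$. To do better, we apply Poisson summation in $c$, as in \cite{So,Gao,GZ}. This produces sums $G(k)$ of Gauss sums over products of primes, twisted by the residue symbol of the dual variable $k$. We bound $G(k)$ in mean square, in three steps.

First, a second Poisson summation removes the Gauss sums, so that GRH can be applied. This is the idea behind the dispersion estimate of \cite{DR}. By itself it only returns the bound given by GRH.

Second, $G(kq^r)=G(k)$ for suitable primes $q$, so a short range of $k$ is repeated many times in a long one. This gives the power saving. Repetition by perfect powers is used by X. Li \cite{Li} for squares and in \cite{OAI} for sixth powers, and it accounts for the extra terms in \cite{dF}.

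Third, the mean square bound that we need is false as it stands, because the Gauss sums are biased. In \cite{DR} an explicit main term is subtracted. We instead subtract from each sum over primes a multiple of a slightly shorter copy of itself. This cancels the bias, and the terms so introduced are small by GRH because $1/r<1/2$. In particular we use neither Kubota's Dirichlet series nor any information on the coefficients of metaplectic theta functions.

\subsection{Notations} We keep the following conventions.\\
$e(x)=e^{2\pi ix}$ and $\hat\phi(u)=\int\phi(x)e(-u\cdot x)\,\dif x$.\\
$\cL=\log X$, and $\E$ is the average over $c\in C(X)$.\\
$p$ and $p_i$ denote primes of $\cI$. Other arithmetic variables run over $\cI$.\\
$\mu$ is the M\"obius function on $\cI$, and $\rho$ denotes a character of $R$.\\
GRH refers to the Hecke characters of $K$ of finite order.\\
Implied constants may depend on all the data that have been fixed.

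\section{Preliminaries}

\subsection{Power residue symbols}\label{sec:char}
We use a variant of the construction in \cite{FHL}. Since $r\ge3$, the field $K$ is totally complex. Let $S$ be a finite set of places containing the archimedean ones, those dividing $r$ and those ramified over $\mq$. We take $S$ so large that the ring $\cO_S$ of $S$-integers is principal. Put $\mathcal G=\prod_{v\in S}K_v^*/K_v^{*r}$.

The group $\cO_S^*/\cO_S^{*r}\cong(\mz/r\mz)^{\#S}$ injects into $\mathcal G$. Indeed, if an $S$-unit is a local $r$-th power at each $v\in S$, then its $r$-th root generates an unramified abelian extension in which $S$ splits, and such an extension is trivial. A free submodule of a finite $\mz/r\mz$-module is a direct summand, so we may fix a complement $R$ to the $S$-units in $\mathcal G$.

For each prime ideal of $\cO_S$, choose a generator whose image in $\mathcal G$ lies in $R$. Let $\cI$ be the monoid generated by these elements. For $a\in\cI$, let $[a]\in R$ be its image and let $N(a)=\#(\cO_S/a\cO_S)$. The map $a\mapsto[a]$ is onto by weak approximation. It factors through a ray class group with modulus supported on $S$. Thus the characters of $R$ are Hecke characters unramified outside $S$, of order dividing $r$, and $\#C(X)\asymp X$.

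For $a,b\in\cI$, let $\chi_a(b)=\leg ab_r$ be the $r$-th power residue symbol, which is zero if $(a,b)\ne1$. It is completely multiplicative in each variable. The following facts are found in \cite[Exercises 1 and 2]{CF}. The function $\chi_a$ is a Hecke character whose local components at $S$ depend only on $[a]$. Outside $S$, its conductor is the product of the primes whose exponent in $a$ is not divisible by $r$. Finally, there is a bimultiplicative pairing on $R$ such that
\begin{equation}\label{recip}
\chi_a(b)=\langle[a],[b]\rangle\,\chi_b(a).
\end{equation}

\subsection{The Gauss sums}
For a Hecke character $\xi$, let $\varepsilon_p(\xi)$ be its local root number at $p$ with respect to the standard additive character. For square-free $a\in\cI$, the normalized Gauss sum is
\[
g(a)=\prod_{p|a}\varepsilon_p(\chi_a),\qquad |g(a)|=1.
\]
If $p$ divides the conductor of $\xi$ exactly once and $\xi'$ is unramified at $p$, then $\varepsilon_p(\xi\xi')=\xi'(p)\varepsilon_p(\xi)$. Also $\varepsilon_p(\overline\xi)=\xi_p(-1)\overline{\varepsilon_p(\xi)}$; see \cite[Section 3]{Ta}. Hence, for coprime square-free $a$ and $b$,
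\begin{equation}\label{gmult}
g(ab)=g(a)g(b)\chi_a(b)\chi_b(a).
\end{equation}
In the same way, the product over $p|ab$ of the local root numbers of $\rho\chi_a\overline\chi_b$ is
\[
g(a)\overline{g(b)}\,\rho(ab)\chi_a(b)\overline\chi_b(a)\prod_{p|b}\chi_{b,p}(-1).
\]
The last product equals $\prod_{v\in S}\chi_{b,v}(-1)$. By \eqref{recip}, the global root number is therefore
\begin{equation}\label{rootno}
\varepsilon(\rho\chi_a\overline\chi_b)=g(a)\overline{g(b)}\,\beta(\rho,[a],[b])
\end{equation}
for some function $\beta$ of modulus $1$.

\subsection{Sums over primes}
Let $\xi$ be a Hecke character of finite order modulo $\mathfrak q$. Put $\delta_\xi=1$ if $\xi$ is principal and $\delta_\xi=0$ otherwise. Under GRH we have, for all $x>0$ (see \cite[Theorem 5.15]{IK}),
\begin{equation}\label{pnt}
\sum_{N(p)\le x}\xi(p)\log N(p)=\delta_\xi x+O\left(x^{1/2}\log^2((2+x)N(\mathfrak q))\right).
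\end{equation}
If $F$ is smooth with compact support in $(0,2P]$, partial summation gives
\begin{equation}\label{pntsmooth}
\sum_p\xi(p)F(N(p))\log N(p)=\delta_\xi\int\limits_0^\infty F+O\Big(P^{1/2}\log^2((2+P)N(\mathfrak q))\int\limits_0^\infty|F'|\Big).
\end{equation}

For a partition $\mathcal P$ of $\{1,\dots,m\}$, put $\nu(\mathcal P)=\prod_{B\in\mathcal P}(-1)^{\#B-1}(\#B-1)!$. By inclusion and exclusion,
\begin{equation}\label{sieve}
\sumd_{p_1,\dots,p_m}\prod_{i=1}^mf_i(p_i)=\sum_{\mathcal P}\nu(\mathcal P)\prod_{B\in\mathcal P}\ \sum_p\prod_{i\in B}f_i(p).
\end{equation}

\begin{lemma}\label{lemdistinct}
Let $f_1,\dots,f_m$ be supported on primes of norm at most $X^3$. Suppose that $|f_i(p)|\le AN(p)^{-1/2}$ and $|\sum_pf_i(p)|\le A$ for each $i$. Then the left-hand side of \eqref{sieve} is $O((A\cL)^m)$. The same holds if the primes dividing a given element of norm $X^{O(1)}$ are omitted.
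\end{lemma}

\begin{proof}
Omitting $O(\cL)$ primes changes $\sum_pf_i(p)$ by $O(A\cL)$. A block $B$ with $\#B\ge2$ gives a factor of size at most $A^{\#B}\sum_{N(p)\le X^3}N(p)^{-1}\ll A^{\#B}\cL$.
\end{proof}

\subsection{The Explicit Formula}
From now on GRH is assumed and $t$ lies in a fixed bounded set. All estimates are uniform in $t$. We write
\[
\xi_c(p)=\psi(p)\chi_c(p)N(p)^{-it},\qquad u_p=\frac{\log N(p)}{\cL}.
\]
Since $r\ge3$, the character $\psi^2\chi_c^2$ is non-principal for $c\in C(X)$. Hence for any fixed smooth $F$ of compact support,
\begin{equation}\label{squares}
\frac1\cL\sum_p\frac{\xi_c(p)^2\log N(p)}{N(p)}F(u_p)\ll\frac{\log\cL}{\cL}.
\end{equation}
To see this, estimate the terms with $N(p)\le\cL^6$ trivially and use \eqref{pnt} for the others.

\begin{lemma}\label{lemexplicit}
Let $\phi$ be a Schwartz function on $\mr$ with $\hat\phi$ of compact support. Uniformly for $c\in C(X)$, we have
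\[
S(\psi\chi_c,\phi)=\hat\phi(0)+\sum_py_\phi(p)+O\left(\frac{\log\cL}{\cL}\right),
\]
where
\[
y_\phi(p)=-\frac{u_p}{\sqrt{N(p)}}\left(\xi_c(p)\hat\phi(u_p)+\overline{\xi_c(p)}\hat\phi(-u_p)\right).
\]
\end{lemma}

\begin{proof}
Apply the explicit formula \cite[Theorem 5.12]{IK}. The conductor has norm $\asymp X$, so together with the gamma factors it contributes $\hat\phi(0)+O(1/\cL)$. The squares of primes are covered by \eqref{squares}. The higher powers and the primes in $S$ contribute $O(1/\cL)$.
\end{proof}

\begin{lemma}\label{lemmoment}
For every integer $k\ge1$, we have $\E\big(\sum_j(1+|\tilde\gamma_{\psi\chi_c,j}|)^{-2}\big)^{2k}\ll_k1$.
\end{lemma}

\begin{proof}
We first show that if $b(p)\ll u_pN(p)^{-1/2}$ is independent of $c$, then
\begin{equation}\label{short}
\E\Big|\sum_{N(p)\le X^{1/(4k)}}b(p)\chi_c(p)\Big|^{2k}\ll1.
\end{equation}
By \eqref{recip} we may replace $\chi_c(p)$ by $\chi_p(c)$. We then extend the average to all $c\in\cI$, with a smooth weight, and expand. If some prime occurs exactly once among the $2k$ primes, the character in $c$ is non-principal, and its average is $O(X^{-1/2+\varepsilon})$ by GRH. These terms contribute $O(X^{-1/4+\varepsilon})$. The other terms contribute $O(1)$, as $\sum_{N(p)\le X}|b(p)|^j\ll1$ for $j\ge2$.

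Now choose a Schwartz function $\phi_0\ge0$ with $\phi_0\ge1$ on $[-1,1]$ and $\hat\phi_0$ supported in $|u|\le1/(4k)$. Apply the explicit formula to $\phi_0(x-y)$ with $y\in\mz$, and bound the proper prime powers trivially. The number of $j$ with $|\tilde\gamma_{\psi\chi_c,j}-y|\le1$ is then at most $O(\log(2+|y|))$ plus the absolute values of two sums as in \eqref{short}. The lemma follows by Minkowski's inequality, on summing over $y$ with the weight $(1+|y|)^{-2}$.
\end{proof}

\subsection{Poisson Summation}
We call $V$ a \emph{kernel} if
\begin{equation}\label{kernel}
V(y)=\frac1{2\pi i}\int\limits_{(\sigma)}h(z)y^{-z}\,\dif z\qquad(y>0,\ \sigma>0),
\end{equation}
where $h$ is holomorphic for $\Re z>0$ and decays rapidly in each closed vertical strip there. Then $V(y)\ll_\sigma y^{-\sigma}$ for all $\sigma>0$. Every smooth function with compact support in $(0,\infty)$ is a kernel.

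\begin{lemma}\label{lempoisson}
Let $W$ be smooth with compact support in $(0,\infty)$. Let $a,b\in\cI$ be coprime and square-free, with $ab\ne1$. For $Y>0$,
\[
\sum_c\rho\chi_a\overline\chi_b(c)\,W\left(\frac{N(c)}Y\right)=\frac{g(a)\overline{g(b)}\,Y}{\sqrt{N(ab)}}\sum_k\overline\rho\,\overline\chi_a\chi_b(k)\,W^*\left(\frac{N(k)Y}{N(ab)}\right),
\]
where $W^*$ is a kernel depending only on $W$, $\rho$, $[a]$ and $[b]$.
\end{lemma}

\begin{proof}
Let $\xi=\rho\chi_a\overline\chi_b$. The function $L^S(s,\xi)=\sum_c\xi(c)N(c)^{-s}$ is entire. By \eqref{rootno}, its functional equation reads
\[
L^S(1-z,\xi)=g(a)\overline{g(b)}N(ab)^{z-1/2}\Gamma_S(z)L^S(z,\overline\xi),
\]
where $\Gamma_S$ depends only on $\rho$, $[a]$ and $[b]$. Up to an exponential factor, $\Gamma_S(z)$ is the product of $(\Gamma(z)/\Gamma(1-z))^{[K:\mq]/2}$ and the factors
\[
\frac{1-\xi(v)N(v)^{z-1}}{1-\overline\xi(v)N(v)^{-z}}
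\]
for the finite $v\in S$. So it is holomorphic for $\Re z>0$, with polynomial growth in vertical strips.

With $\widetilde W$ the Mellin transform of $W$, the sum over $c$ equals
\[
\frac1{2\pi i}\int\limits_{(2)}\widetilde W(1-z)Y^{1-z}L^S(1-z,\xi)\,\dif z.
\]
Expanding $L^S(z,\overline\xi)$ gives the lemma with $h(z)=\widetilde W(1-z)\Gamma_S(z)$.
\end{proof}

When we use this lemma, we expand the dependence of $W^*$ on $[a]$ and $[b]$ into characters of $R$. We may thus treat $W^*$ as fixed, at the cost of a factor $\rho_1(a)\rho_2(b)$ and a finite sum over $\rho_1,\rho_2$.

\begin{lemma}\label{lempowers}
Let $V$ be a kernel and $0<\eta<1/r$. Let $a\in\cI$ have a bounded number of prime factors. There is a constant $C_V$, depending only on $V$, such that for $y>0$,
\[
\sum_{(j,a)=1}V(yN(j)^r)=C_V\,y^{-1/r}\prod_{p|a}\left(1-\frac1{N(p)}\right)+O(y^{-\eta}).
\]
\end{lemma}

\begin{proof}
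The sum is $\frac1{2\pi i}\int_{(1)}h(z)y^{-z}\zeta_K^S(rz)\prod_{p|a}(1-N(p)^{-rz})\,\dif z$. Move the line of integration to $\Re z=\eta$, passing the pole at $z=1/r$.
\end{proof}

\section{Proof of Theorem \ref{mainthm}}

In this section we deduce Theorem \ref{mainthm} from Theorem \ref{charsumthm}. For $u\in\mr^n$, let $u_\pm=\sum_i\max(\pm u_i,0)$. The inequality defining $\Omega_n$ is equivalent to
\begin{equation}\label{omega}
\max(ru_++u_-,\ u_++ru_-)<r+1.
\end{equation}
It is preserved if a coordinate is deleted, or if two coordinates are replaced by their sum.

\subsection{Moments of the sums over primes}
Let $\phi_1,\dots,\phi_n$ be non-zero Schwartz functions on $\mr$ such that
\begin{equation}\label{box}
\operatorname{supp}\hat\phi_1\times\dots\times\operatorname{supp}\hat\phi_n\ \text{is a compact subset of}\ \Omega_n.
\end{equation}
For a non-empty set $I\subset\{1,\dots,n\}$, put
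\[
Y_i=\sum_py_{\phi_i}(p),\qquad D_I=\sumd_{p_i\ (i\in I)}\ \prod_{i\in I}y_{\phi_i}(p_i),\qquad
\sigma_{ij}=\int\limits_{\mr}|u|\hat\phi_i(u)\hat\phi_j(-u)\,\dif u.
\]
By Lemmas \ref{lemexplicit} and \ref{lemmoment}, each $Y_i$ has bounded moments of all orders.

The prime ideal theorem and \eqref{squares} give $\sum_py_{\phi_i}(p)y_{\phi_j}(p)=\sigma_{ij}+o(1)$, uniformly in $c$. Here the primes dividing $c$ account for $O(1/\cL)$. The corresponding sum with three or more factors is $O(\cL^{-3})$. Hence \eqref{sieve} shows that $D_I$ has bounded moments and that
\begin{equation}\label{wick0}
\E D_I=\sum_{\mathcal M}(-1)^{\#\mathcal M}\prod_{\{i,j\}\in\mathcal M}\sigma_{ij}\cdot\E\prod_{\substack{i\in I\\ i\ \text{unmatched}}}Y_i+o(1),
\end{equation}
where $\mathcal M$ runs over the sets of disjoint pairs in $I$.

We claim that $\E D_I=o(1)$. Let $0\le\Phi\le1$ be smooth, supported in $[1,2]$ and equal to $1$ on $[1+\varepsilon,2-\varepsilon]$. By Cauchy's inequality, inserting the weight $\Phi(N(c)/X)$ changes $\E D_I$ by $O(\sqrt\varepsilon)$ for large $X$. Now split each $y_{\phi_i}$ into its two terms, and apply a smooth dyadic partition of unity to each $N(p_i)$. The weighted average becomes a combination, with bounded coefficients, of $O(\cL^n)$ sums of the form \eqref{charsum}.

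If such a sum is not empty, then $M_\pm\asymp X^{u_\pm}$ for some $u\in\prod_{i\in I}\operatorname{supp}\hat\phi_i$. By \eqref{omega} and \eqref{box}, condition \eqref{range} then holds with a fixed $\delta>0$. So Theorem \ref{charsumthm} applies, and the claim follows on letting $\varepsilon\to0$.

By induction on $\#I$, we now obtain from \eqref{wick0} that
\begin{equation}\label{wick}
\lim_{X\to\infty}\E\prod_{i\in I}\left(S(\psi\chi_c,\phi_i)-\hat\phi_i(0)\right)=\lim_{X\to\infty}\E\prod_{i\in I}Y_i=\sum_{\mathcal M'}\ \prod_{\{i,j\}\in\mathcal M'}\sigma_{ij},
\end{equation}
where $\mathcal M'$ runs over the partitions of $I$ into pairs. Indeed, \eqref{wick0} determines the limits recursively. The values in \eqref{wick} satisfy the recursion, because $\sum_{\mathcal M\subset\mathcal M'}(-1)^{\#\mathcal M}=0$.

\subsection{Comparison with random matrix theory}
The right-hand side of \eqref{wick} is also the corresponding moment for the sine process, whose correlation functions are the $W_U^{(n)}$. This is the mock-Gaussian property studied by C. P. Hughes and Z. Rudnick \cite{HR}, and we recall the reason.

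Let $A$ be a Haar distributed unitary matrix of size $m$, with eigenvalues $e(\theta_j)$. As $m\to\infty$, the joint moments of the sums
\[
\sum_j\sum_{l\in\mz}\phi_i(m(\theta_j+l))=\hat\phi_i(0)+\frac1m\sum_{k\ne0}\hat\phi_i\left(\frac km\right)\operatorname{tr}A^k
\]
tend to those of the linear statistics of the sine process. Let $k_i$ be non-zero integers with $\sum|k_i|\le2m$. If $\sum k_i=0$, the theorem of Diaconis and Shahshahani \cite[Theorem 2.1]{DE} shows that the expectation of $\prod_{i\in I}\operatorname{tr}A^{k_i}$ is
\[
\sum_{\mathcal M'}\ \prod_{\{i,j\}\in\mathcal M'}|k_i|\,\mathbf 1_{k_i+k_j=0}.
\]
If $\sum k_i\ne0$, both quantities vanish. As $\sum|u_i|<2$ on $\Omega_n$, summing over the $k_i$ gives the right-hand side of \eqref{wick} in the limit.

\subsection{Conclusion}
We have shown that, under \eqref{box}, $\E\prod_iS(\psi\chi_c,\phi_i)$ tends to its value for the sine process. Applying \eqref{sieve} to zeros in place of primes, we have
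\[
S(\psi\chi_c,\phi_1\otimes\dots\otimes\phi_n)=\sum_{\mathcal P}\nu(\mathcal P)\prod_{B\in\mathcal P}S\Big(\psi\chi_c,\prod_{i\in B}\phi_i\Big),
\]
and the same identity holds for the sine process. By the remark after \eqref{omega}, the functions $\prod_{i\in B}\phi_i$ with $B\in\mathcal P$ again satisfy \eqref{box}. This proves \eqref{maineq} for $\phi=\phi_1\otimes\dots\otimes\phi_n$.

For a general $\phi$, we split $\hat\phi$ into finitely many smooth pieces, each supported inside a small open box contained in $\Omega_n$. Each piece is a limit, in the Schwartz topology, of finite sums of products supported in the same box. By Lemma \ref{lemmoment},
\[
\E|S(\psi\chi_c,\phi)|\ll\sup_x|\phi(x)|\prod_i(1+|x_i|)^2
\]
uniformly in $X$. So \eqref{maineq} passes to the limit, and Theorem \ref{mainthm} follows.

\section{Proof of Theorem \ref{charsumthm}}

Let $\eta>0$ be small in terms of $n$, $r$ and $\delta$, and put $U=X^\eta$. We write $A\lap B$ if $A\ll U^{C}B$ for some $C$ depending only on $n$ and $r$. Powers of $\cL$ are absorbed by this notation.

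\subsection{Mean square of Gauss sums at products of primes}
Let $1\le P\le X^2$. We call a function $f$ on the primes \emph{admissible of length $P$} if it is supported on $P/(2U)\le N(p)\le2P$ and
\begin{gather}
|f(p)|\le N(p)^{-1/2},\label{A1}\\
\Big|\sum_pf(p)\rho(p)\chi_p(c)\left(\frac{N(p)}P\right)^s\Big|\le(1+|s|)\log^2(2N(c)),\label{A2}\\
\Big|\sum_pf(p)\rho(p)\left(\frac{N(p)}P\right)^{1/r-1/2}\Big|\le1.\label{A3}
\end{gather}
These are required for every $\rho$, every $s$ with $0\le\Re s\le1$, and every $c\in\cI$ that is not an $r$-th power. Condition \eqref{A3} is the one that excludes the bias.

\begin{proposition}\label{propms}
Let $0\le m\le n$, and let $f_1,\dots,f_m$ be admissible, with lengths $P_1,\dots,P_m$ whose product is $M$. For $d,k\in\cI$, put
\[
G_d(k)=\sumd_{\substack{p_1,\dots,p_m\\ d|a}}f_1(p_1)\cdots f_m(p_m)\,g(a)\overline\chi_a(k),\qquad a=p_1\cdots p_m.
\]
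Then for $1\le H\le X^{3n}$,
\[
\mathcal E(H):=\sum_{N(k)\le H}\sum_d|G_d(k)|^2\lap H+H^{1/r}M^{1-1/r}.
\]
\end{proposition}

\begin{proof}
We begin with the weaker bound
\begin{equation}\label{weak}
\mathcal E(H)\lap H+M.
\end{equation}
By a dyadic decomposition, it suffices to prove this with the condition $N(k)\le H$ replaced by a weight $W(N(k)/H)$. Here $W\ge0$ is a fixed smooth function of compact support in $(0,\infty)$.

Expand the square as a sum over two tuples of primes, with products $a$ and $a'$, and let $q=(a,a')$. The sum over $d$ gives the number of divisors of $q$, which is at most $2^n$. We fix the primes dividing $q$ and their positions in both tuples. By \eqref{A1}, the total weight of these choices is $\ll(\sum_{N(p)\le2X^2}N(p)^{-1})^n\lap1$. So it is enough to bound the remaining sum uniformly in $q$.

Write $a=qb$ and $a'=qb'$. The primes making up $b$ and $b'$ are pairwise distinct and do not divide $q$. If there are no such primes, the sum over $k$ is $O(H)$. Suppose then that $bb'\ne1$. Let $F(b,b')$ denote the product of the values $f_i(p)$ and $\overline{f_i(p)}$ at these primes, and let $Q$ be the product of the corresponding lengths. Thus $1\le Q\le M^2$.

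By \eqref{gmult} and \eqref{recip}, up to characters of $[b]$ and $[b']$,
\[
g(a)\overline{g(a')}=g(b)\overline{g(b')}\,\chi_b\overline\chi_{b'}(q^2).
\]
Also $\overline\chi_a\chi_{a'}(k)=\overline\chi_b\chi_{b'}(k)\sum_{e|(k,q)}\mu(e)$. Fix $e|q$, and put $Y=H/N(e)$ and $q'=q^2/e$. We apply Lemma \ref{lempoisson} to the sum over $k/e$. It produces the factor $g(b')\overline{g(b)}$, so the Gauss sums cancel. We are left with $O(1)$ sums
\begin{equation}\label{back}
\sumd_{b,b'}F(b,b')\rho_1(b)\rho_2(b')\frac{Y}{\sqrt{N(bb')}}\sum_c\chi_b\overline\chi_{b'}(cq')\,W^*\left(\frac{N(c)Y}{N(bb')}\right).
\end{equation}
The outer sum is over the tuples of distinct primes making up $b$ and $b'$. Their coprimality to $q$ is enforced by the characters, since $q|q'$.

Consider first the $c$ for which $cq'$ is not an $r$-th power. Insert \eqref{kernel} with $\sigma=1+\eta$. This part of \eqref{back} becomes
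\[
\frac1{2\pi i}\int\limits_{(1+\eta)}h(z)Y^{1-z}Q^{z-1/2}\sum_c\frac{B(c,z)}{N(c)^z}\,\dif z,
\]
where
\[
B(c,z)=\sumd_{b,b'}F(b,b')\rho_1(b)\rho_2(b')\chi_b\overline\chi_{b'}(cq')\left(\frac{N(bb')}Q\right)^{z-1/2}.
\]
By \eqref{A1}, \eqref{A2} and Lemma \ref{lemdistinct}, we have $B(c,z)\lap(1+|z|)^{2n}\log^{4n}(2N(c))$. These $c$ therefore contribute $\lap Q^{1/2}(Q/Y)^\eta\lap M$.

The remaining $c$ are $c=c_0j^r$, where $c_0$ is the $r$-th power free element for which $c_0q'$ is an $r$-th power. For these, $\chi_b\overline\chi_{b'}(cq')$ is the indicator function of $(jq,bb')=1$. We evaluate the sum over $j$ by Lemma \ref{lempowers}. By \eqref{A1}, the error term contributes $\lap Y\sum_{b,b'}N(bb')^{-1}\lap H$. The main term contributes
\[
\frac{C_{W^*}Y^{1-1/r}Q^{1/r-1/2}}{N(c_0)^{1/r}}\sumd_{\substack{b,b'\\(bb',q)=1}}F(b,b')\rho_1(b)\rho_2(b')\left(\frac{N(bb')}Q\right)^{\frac1r-\frac12}\prod_{p|bb'}\left(1-\frac1{N(p)}\right).
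\]
By \eqref{A1}, inserting the factor $1-1/N(p)$ changes the sum in \eqref{A3} by $\lap1$. So the last sum is $\lap1$ by Lemma \ref{lemdistinct}, and the whole term is $\lap H$. This proves \eqref{weak}.

It remains to treat $H<M$. Put $Z_j=(M/H)^{1/r}(16U)^j$ for $1\le j\le m+1$. Each interval $[P_i/(2U),2P_i]$ meets at most one of the intervals $[Z_j,2Z_j]$. Hence one of the latter, say $[Z,2Z]$, meets none of the former. A prime $p$ with $Z\le N(p)\le2Z$ divides no $a$ occurring in $G_d(k)$, and so
\[
G_d(kp^r)=G_d(k).
\]
There are $\gg Z/\cL$ such primes, and an element of norm at most $H(2Z)^r$ has $O(\cL)$ representations as $kp^r$. For small $\eta$ we have $H(2Z)^r\le X^{3n}$. By \eqref{weak},
\[
\mathcal E(H)\lap\frac{\mathcal E(H(2Z)^r)}Z\lap\frac{HZ^r+M}Z\lap H^{1/r}M^{1-1/r}.\qedhere
\]
\end{proof}

\subsection{Expressions $\Sigma_1(l)$ and $\Sigma_2(l)$}
We return to the notation of Theorem \ref{charsumthm} and now put $M=M_+M_-$. Multiplying the two inequalities in \eqref{range} gives
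\begin{equation}\label{Mbound}
M\le X^{2-2\delta/(r+1)}.
\end{equation}
By \eqref{recip}, we may replace $\chi_c(p_i)$ by $\chi_{p_i}(c)$ in \eqref{charsum}, after twisting $\psi_i$ by a character of $R$. We detect the condition $[c]=\kappa$ by the characters $\rho$ of $R$, and we fix one of these.

For $J\subset\{1,\dots,n\}$, let $P_{i,J}=P_i/U$ if $i\in J$ and $P_{i,J}=P_i$ otherwise. Put $X_J=X/U^{\#J}$, so that
\begin{equation}\label{ratio}
\frac{X_J}{P_{1,J}\cdots P_{n,J}}=\frac XM
\end{equation}
for every $J$. Define
\begin{gather*}
\alpha_{i,J}(p)=\frac{\psi_i(p)\log N(p)}{\sqrt{P_{i,J}}}\,w_i\left(\frac{N(p)}{P_{i,J}}\right),\\
A_J(c)=\frac{\rho(c)}{X_J}\Phi\left(\frac{N(c)}{X_J}\right)\sumd_{p_1,\dots,p_n}\prod_{i=1}^n\alpha_{i,J}(p_i)\chi_{p_i}^{\epsilon_i}(c).
\end{gather*}
We have to bound $\Sigma=\sum_c\mu^2(c)A_\emptyset(c)$. By \eqref{pntsmooth} and Lemma \ref{lemdistinct},
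\begin{equation}\label{pointwise}
A_J(c)\ll\cL^{3n}/X_J\qquad\text{if $c$ is not an $r$-th power.}
\end{equation}
Put
\[
\lambda=U^{1/r-1/2},\qquad A(c)=\sum_J(-\lambda)^{\#J}A_J(c).
\]
Since $r\ge3$, we have $\lambda\le U^{-1/6}$. The only square-free $r$-th power is $1$, and $A_J(1)=0$. So \eqref{pointwise} gives
\[
\Sigma=\sum_{c\ \text{not an $r$-th power}}\mu^2(c)A(c)+O(U^{-1/6}\cL^{3n}).
\]
Now write $\mu^2(c)=\sum_{l^2|c}\mu(l)$. By \eqref{pointwise}, the terms with $N(l)>U$ contribute $O(\cL^{3n}/U)$. For square-free $l$, the $r$-th powers divisible by $l^2$ are the elements $l^rj^r$. Hence
\begin{equation}\label{split}
\Sigma=\sum_{N(l)\le U}\mu(l)\left(\Sigma_1(l)-\Sigma_2(l)\right)+O(U^{-1/6}\cL^{3n}),
\end{equation}
where
\[
\Sigma_1(l)=\sum_cA(l^2c),\qquad\Sigma_2(l)=\sum_jA(l^rj^r).
\]

\subsection{Estimation of $\Sigma_2(l)$}
At $c=l^rj^r$ we have $\rho(c)=1$, and $\chi_p(c)$ is the indicator function of $p\nmid lj$. We apply Lemma \ref{lempowers} with $V=\Phi$ and $y=N(l)^r/X_J$. The error terms contribute $\lap M^{1/2}/X$. Since $\lambda U^{1-1/r}=U^{1/2}$, the main terms add up to
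\[
\frac{C_\Phi X^{1/r-1}}{N(l)}\sumd_{p_1,\dots,p_n\nmid l}\ \prod_{i=1}^n\frac{\psi_i(p_i)\log N(p_i)}{\sqrt{P_i}}\left(1-\frac1{N(p_i)}\right)w_i^\flat\left(\frac{N(p_i)}{P_i}\right),
\]
where $w_i^\flat(y)=w_i(y)-Uw_i(Uy)$. As $\int w_i^\flat=0$, the main term in \eqref{pntsmooth} vanishes even if $\psi_i$ is principal. The sum is therefore $\lap1$ by Lemma \ref{lemdistinct}. With \eqref{Mbound}, we get
\begin{equation}\label{S2}
\Sigma_2(l)\lap X^{1/r-1}+M^{1/2}X^{-1}\lap X^{-\delta/(r+1)}.
\end{equation}

\subsection{Estimation of $\Sigma_1(l)$}
Let $a$ be the product of the $p_i$ with $\epsilon_i=1$, and $b$ the product of the others. We apply Lemma \ref{lempoisson} with $Y=X_J/N(l)^2$. Using \eqref{ratio} and $\chi_a(l^2)=\overline\chi_a(l^{2r-2})$, we obtain
\begin{align*}
\Sigma_1(l)=\frac{\rho(l^2)}{N(l)^2}\sum_J(-\lambda)^{\#J}&\sumd_{p_1,\dots,p_n}g(a)\overline{g(b)}\prod_{i=1}^n\frac{\alpha_{i,J}(p_i)}{\sqrt{N(p_i)}}\\
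&\times\sum_k\overline\rho(k)\,\overline\chi_a\chi_b(kl^{2r-2})\,\Phi^*\left(\frac{N(k)X}{N(l)^2M}\prod_{i=1}^n\frac{P_{i,J}}{N(p_i)}\right).
\end{align*}
We treat $\Phi^*$ as a fixed kernel and absorb the resulting characters of $[a]$ and $[b]$ into the $\psi_i$.

The last product is $\asymp1$. By the rapid decay of $\Phi^*$, the terms with $N(k)>H_0:=U^3M/X$ contribute $O(X^{-1})$. So we may assume that $H_0\ge1$. In the other terms we insert \eqref{kernel} with $\sigma=\eta$, and we put $v_i(y)=w_i(y)y^{z-1/2}$. The sum over $J$ now factors:
\[
\sum_J(-\lambda)^{\#J}\prod_{i=1}^n\frac{\alpha_{i,J}(p_i)}{\sqrt{N(p_i)}}\left(\frac{N(p_i)}{P_{i,J}}\right)^z=\frac1{\sqrt M}\prod_{i=1}^nf_i(p_i),
\]
where
\[
f_i(p)=\frac{\psi_i(p)\log N(p)}{\sqrt{P_i}}\left(v_i\left(\frac{N(p)}{P_i}\right)-U^{1/2+1/r}v_i\left(\frac{UN(p)}{P_i}\right)\right).
\]

After division by a quantity $\lap1+|z|$, the functions $f_i$ and $\overline{f_i}$ are admissible of length $P_i$. Indeed, \eqref{A1} is clear. Condition \eqref{A2} follows from \eqref{pntsmooth}, since $p\mapsto\psi_i^{\pm1}(p)\rho(p)\chi_p(c)$ is a Hecke character that ramifies outside $S$. Condition \eqref{A3} also follows from \eqref{pntsmooth}, whether or not the character is principal, because
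\[
\int\limits_0^\infty\left(v_i(y)-U^{1/2+1/r}v_i(Uy)\right)y^{1/r-1/2}\,\dif y=0.
\]

Let $G_d^+$ be the sum of Proposition \ref{propms} formed with the $f_i$ for which $\epsilon_i=1$. Let $G_d^-$ be the one formed with the $\overline{f_i}$ for which $\epsilon_i=-1$. Detecting $(a,b)=1$ by the M\"obius function, we get
\[
\Sigma_1(l)\lap\frac1X+\frac1{\sqrt M}\int\limits_{(\eta)}|h(z)|\sum_{N(k)\le H_0}\sum_d\left|G_d^+(kl^{2r-2})\,G_d^-(kl^{2r-2})\right|\,|\dif z|.
\]
The elements $kl^{2r-2}$ are distinct and have norm at most $H=H_0U^{2r-2}\lap M/X$. We apply Cauchy's inequality and Proposition \ref{propms}. The powers of $1+|z|$ are absorbed by the decay of $h$. As $H/M_\pm\lap M_\mp/X$, we find that
\[
\Sigma_1(l)\lap\frac1X+\prod_\pm\left(\frac{M_\pm}X+\left(\frac{M_\pm}X\right)^{1/r}\right)^{1/2}.
\]

Let $x$ be the larger and $y$ the smaller of the numbers $M_\pm/X$. By \eqref{range}, we have $y^{r+1}\le x^ry\le X^{-\delta}$. In particular $y<1$, and
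\[
(x+x^{1/r})(y+y^{1/r})\ll(x+1)y^{1/r}\ll X^{-\delta/r}+X^{-\delta/(r(r+1))}.
\]
Therefore
\begin{equation}\label{S1}
\Sigma_1(l)\lap X^{-\delta/(2r(r+1))}.
\end{equation}

\subsection{Conclusion}
Inserting \eqref{S2} and \eqref{S1} into \eqref{split}, we obtain
\[
\Sigma\ll X^{C\eta-\delta/(2r(r+1))}+X^{-\eta/6}\cL^{3n},
\]
with $C$ depending only on $n$ and $r$. For $\eta$ small enough, this is $O(X^{-\eta/7})$. Theorem \ref{charsumthm} is proved, and with it Theorem \ref{mainthm}.

\end{document}
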